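# Sharp Conditions for Conservation Laws with Vanishing Diffusion and Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t+f(u)_x=\varepsilon\beta(u_x)_x-\delta u_{xxx}$, where $\beta$ grows like $|u_x|^p$ with $p\ge2$. We prove strong convergence to the entropy solution when $\delta=o(\varepsilon^{2/p})$, for every flux and all $L^2$ data, and show that this condition is optimal. For uniformly convex fluxes, $\delta=o(\varepsilon^{2/(p+1)})$ suffices. For the Korteweg–de Vries–Burgers equation with prepared data, strong convergence in the presence of shocks holds if and only if $\delta=o(\varepsilon)$.

*Key words and phrases:* diffusive–dispersive limit, pseudo-viscosity, entropy solution, viscosity solution, Korteweg–de Vries–Burgers equation.

## 1. Introduction

We study the solutions $u=u^\varepsilon$ of

$$u_t+f(u)_x=\varepsilon\,\beta(u_x)_x-\delta\,u_{xxx},\qquad u(\cdot,0)=u_0^\varepsilon,\tag{1.1}$$

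on $\mathbb R\times[0,T]$, as $\varepsilon>0$ and $\delta=\delta(\varepsilon)>0$ tend to zero. The question is how large $\delta$ may be if $u^\varepsilon$ is to converge to the entropy solution $\bar u$ of

$$\bar u_t+f(\bar u)_x=0,\qquad \bar u(\cdot,0)=u_0.\tag{1.2}$$

Throughout, $f$ and $\beta$ are $C^1$, $f(0)=0$, and

$$u_0^\varepsilon\to u_0\quad\text{in }L^2(\mathbb R).\tag{1.3}$$

The diffusion is either linear, $\beta(s)=s$, in which case we put $p=1$, or satisfies the following condition.

**(B)** $\beta$ is non-decreasing, $\beta(0)=0$, and for some $p\ge2$ and $c_1,c_2>0$ we have $c_1|s|^{p+1}\le s\beta(s)\le c_2|s|^{p+1}$ for all large $|s|$.

This is the assumption (A$_2$)–(B$_1$) of LeFloch and Natalini [14], with $p=3r-1$. Earlier results also require

**(F$_m$)** $|f'(u)|\le C(1+|u|^{m-1})$.

The subject began with Schonbek [20]. For linear diffusion she obtained convergence to a weak solution when $f=u^2/2$ and $\delta=O(\varepsilon^2)$, or when (F$_2$) holds and $\delta=O(\varepsilon^3)$. Kondo and LeFloch [12] obtained the entropy solution for Lipschitz fluxes and $\delta=o(\varepsilon^2)$; see [8] for a kinetic approach. Under (B), convergence is proved in [14] for $m<3$ and $\delta=O(\varepsilon^{(5-m)/(3-m)})$. With an additional lower bound on $\beta$, it is proved there for $m<5-1/r$ and $\delta=O(\varepsilon^{(5-m)/(r(5-m)-1)})$. The widest range known to us is that of Correia and LeFloch [3], who allow any $m$ and $\delta=o(\varepsilon^{3/(p+1)})$.

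Travelling waves indicate the natural limits. A viscous shock has width $\varepsilon^{1/p}$, and at $\delta\sim\varepsilon^{2/p}$ nonconvex fluxes produce nonclassical shocks [10, 7, 1]. On the other hand, Perthame and Ryzhik [19] showed that KdV–Burgers travelling waves converge to the entropy shock in the much larger range $\delta=o(\varepsilon)$. For the Cauchy problem, the recent work [2] treats perturbations of one oscillatory shock with $\delta\sim\varepsilon^2$.

Our results are as follows.

| Diffusion | Flux | Earlier condition on $\delta$ | Condition here |
|---|---|---|---|
| (B) | arbitrary | $o(\varepsilon^{3/(p+1)})$, under (F$_m$) [3] | $o(\varepsilon^{2/p})$, optimal (Theorem 4.1) |
| linear | (F$_2$) | $O(\varepsilon^3)$ [14] | $o(\varepsilon^2)$, optimal (Theorem 4.2) |
| (B) | $f''\ge c>0$ | as in the first line | $o(\varepsilon^{2/(p+1)})$ (Theorem 4.3) |
| linear | $u^2/2$ | $O(\varepsilon^2)$ [20] | $o(\varepsilon)$, necessary and sufficient (Theorem 4.4) |

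Optimality is proved in Section 5. We do not prove that the exponent in the third line is optimal, and for linear diffusion we do not treat fluxes growing faster than quadratically.

The entropy method requires control of $\delta\iint|u_x|^3$. When $p>2$, the dissipation does not provide this control at moderate gradients. We work instead with the primitive $U$ of $u$. We follow the maximum of $U-\varphi$ through the integral $\int e^{\lambda(U-\varphi)}G(u-\varphi_x)\,dx$, which replaces the missing maximum principle. An upper bound on its growth identifies the limit as a viscosity solution. A lower bound, with a sharp constant, shows that the approximations dissipate at least as much energy as the limit, and this gives strong convergence.

The decomposition of the dissipation by levels is that of the kinetic formulation [15]. In the convex case, the use of a single entropy through the Hamilton–Jacobi equation goes back to Panov [18] and De Lellis, Otto and Westdickenberg [6].

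## 2. Preliminaries

### 2.1 Entropy Solutions and Viscosity Solutions

For bounded data, (1.2) has a unique entropy solution. The solution map is an $L^1$ contraction and does not increase $L^q$ norms [13].

For $u_0\in L^2$, let $u_0^j$ be the truncation of $u_0$ at height $j$. Then $\|u_0-u_0^j\|_{L^1}\to0$, so the corresponding solutions $\bar u^j$ converge in $C([0,T];L^1_{\rm loc})$. Their limit is, by definition, the entropy solution $\bar u$. If (F$_m$) holds and $u_0\in L^1\cap L^q$ with $q>m$, the entropy inequalities pass to the limit, and $\bar u$ is the solution considered in [21, 14].

We use two standard facts about viscosity solutions [5] of

$$\bar U_t+f(\bar U_x)=0.\tag{2.1}$$

* Two uniformly continuous viscosity solutions differ by at most the supremum of the difference of their initial data [9].
* For Lipschitz data, the $x$-derivative of the viscosity solution is the entropy solution [4]. By finite speed of propagation, the primitive need not be bounded.

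**Lemma 2.1.** *Let $\bar U$ be a uniformly continuous viscosity solution of (2.1) with $\bar U(x,0)=\int_0^xu_0$. Then $\bar U_x=\bar u$. If $f''\ge c>0$, then $\bar u$ is bounded on $\{t\ge\tau\}$ for each $\tau>0$, and $\bar U_t=-f(\bar u)$ for $t>0$.*

*Proof.* The viscosity solutions $\bar U^j$ with data $\int_0^xu_0^j$ converge uniformly to $\bar U$, and $\bar U^j_x=\bar u^j$. In the convex case, Oleinik's inequality $\bar u^j_x\le1/(ct)$ [17] gives $|\bar u^j|^3\le3\|u_0\|_{L^2}^2/(ct)$. We may therefore pass to the limit in $\bar U^j_t=-f(\bar u^j)$. $\square$

### 2.2 Solutions of the Dispersive Equation

A *solution* of (1.1) is a distributional solution $u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ with $u_x\beta(u_x)\in L^1$. This class contains the smooth solutions of [14]. The integral identities below are written for smooth solutions. In their final form they involve only $u$ and $u_x$, and they extend to this class by mollification in $x$. In particular,

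$$\tfrac12\|u(t)\|_{L^2}^2+\varepsilon\int_0^t\!\!\int u_x\beta(u_x)\,dx\,d\tau=\tfrac12\|u_0^\varepsilon\|_{L^2}^2.\tag{2.2}$$

The *potential* $U$ is the continuous function determined by $U(0,0)=0$ and

$$U_x=u,\qquad U_t=-f(u)+\varepsilon\beta(u_x)-\delta u_{xx}.\tag{2.3}$$

The function $-u$ solves (1.1) with flux $-f(-\,\cdot)$ and diffusion $-\beta(-\,\cdot)$.

As in [14], the convergence theorems concern any family of solutions defined on $[0,T]$. For the counterexample of Section 5 we need existence.

**Lemma 2.2.** *Let $f\in C_c^2$ and $\beta(s)=|s|^{p-1}s$, with $p=1$ or $p\ge2$. Then (1.1) has a solution for all $H^1$ data and all $T$.*

*Proof.* Project the equation and the data onto frequencies in $[-k,k]$. The solutions $u^k$ of the resulting ordinary differential equation satisfy (2.2) and

$$\frac d{dt}\int (u^k_x)^2+2\varepsilon\int\beta'(u^k_x)(u^k_{xx})^2=-\int f''(u^k)(u^k_x)^3.$$

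For $p\ge2$, the right side is integrable in time by (2.2), uniformly in $k$, since $|s|^3\le s^2+|s|^{p+1}$. For $p=1$, write it as $2\int f'(u^k)u^k_xu^k_{xx}$ and absorb $u^k_{xx}$ on the left. Thus $u^k$ is bounded in $L^\infty(0,T;H^1)$.

A subsequence converges in $C([0,T];L^2_{\rm loc})$ to some $u$, and $\beta(u^k_x)\rightharpoonup b$ in $L^{(p+1)/p}$. By mollification, $u$ satisfies (2.2) with $b$ in place of $\beta(u_x)$. Hence $u\in C([0,T];L^2)$ and $\limsup\iint u_x^k\beta(u^k_x)\le\iint u_xb$. Minty's monotonicity argument gives $b=\beta(u_x)$. $\square$

## 3. A Priori Estimates

We omit the index $\varepsilon$, and all constants are independent of $\varepsilon$. Set

$$A=\sup_\varepsilon\|u_0^\varepsilon\|_{L^2},\qquad D=\varepsilon u_x\beta(u_x),\qquad E(t)=\int D\,dx,\qquad Q=1+E/\varepsilon.$$

The assumptions on $\beta$ give

$$|\beta(s)|\le C(1+|s|)^p,\qquad(1+|s|)^{p+1}\le C(1+s\beta(s)).\tag{3.1}$$

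**Lemma 3.1.** *We have $\int_0^TE\,dt\le A^2/2$ and $\int_0^TQ^\alpha dt\le C\varepsilon^{-\alpha}$ for $0\le\alpha\le1$. Moreover,*

$$|U(x,t)-U(y,t)|\le A|x-y|^{1/2},\qquad\|u(t)\|_{L^\infty}^{3p+1}\le CQ(t).$$

*Proof.* The first three bounds follow from (2.2) and Hölder's inequality. On an interval of length one, $\min|u|\le A$ and $\int|u_x|^{p+1}\le CQ$. With $\gamma=(3p+1)/(p+1)$, Hölder's inequality bounds the variation of $|u|^\gamma$ on that interval by $CA^{2p/(p+1)}Q^{1/(p+1)}$. $\square$

A *test function* is a smooth $\varphi$ on $\mathbb R\times[0,T]$ whose derivatives of positive order are bounded, and such that $\varphi\ge c|x|-C$ for some $c>0$. Put

$$W=U-\varphi,\quad w=W_x,\quad H=\varphi_t+f(\varphi_x),\quad M(t)=\max_xW(x,t),$$

$$X_\eta(t)=\{x:W(x,t)\ge M(t)-\eta\},\qquad\Lambda(\xi)=\max_{|v-\xi|\le1}|f'(v)|.$$

Lemma 3.1 gives, with new constants,

$$W(x,t)-M(t)\le C-c|x|.\tag{3.2}$$

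The aim of this section is to verify the two conditions below. In both, $\varphi$ is any test function, $\eta>0$, and $J\subseteq\mathbb R$ is an open interval with $X_\eta(t)\subset J$ for $t_0\le t\le t_1$. The term $o(1)$ tends to zero with $\varepsilon$, uniformly in $t_0,t_1$.

**(C$_1$)** $\displaystyle M(t_1)-M(t_0)\le(t_1-t_0)\sup_{J\times[t_0,t_1]}(-H)+o(1)$.

**(C$_2$)** For each $a\in(0,1)$ there are measures $\mu^\xi_\varepsilon\ge0$ on $\mathbb R\times[0,T]$, $\xi\in\mathbb R$, such that

$$\int_{\mathbb R}\mu_\varepsilon^\xi(\mathbb R\times(0,t))\,d\xi\le\int_0^tE\,d\tau\quad\text{for all }t,$$

and such that, whenever $\varphi=\xi x-f(\xi)t$ on $J\times[t_0,t_1]$,

$$M(t_1)-M(t_0)\ge-\mu_\varepsilon^\xi(J\times(t_0,t_1))-a\Lambda(\xi)(t_1-t_0)-o(1).$$

We say that *$\pm u$ satisfy* a condition if both $u$ and $-u$ do. For (C$_2$), we also require that the measure associated with $-u$ at the level $-\xi$ be $\mu^\xi_\varepsilon$.

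The next lemma is our basic tool.

**Lemma 3.2.** *Let $\lambda\ge1$ and $0<\sigma\le1$. Let $G$ be smooth and positive, with $\sigma|w|\le G(w)\le1+w^2$ and $G'',G'''$ bounded. Set*

$$I=\int e^{\lambda W}G(w)\,dx,\qquad\rho=e^{\lambda W}/I,\qquad S=\lambda^{-1}\log I.$$

*Then $\int\rho G\,dx=1$ and, with $C$ independent of $\lambda,\sigma,G$,*

$$\rho\le\frac{\lambda}{2\sigma}e^{\lambda(W-M)},\qquad|S-M|\le\frac{C+\log(\lambda/\sigma)}\lambda,\qquad\int_{x\notin X_\eta}\rho G\le\frac{C\lambda}\sigma e^{-(\lambda-1)\eta}.\tag{3.3}$$

*Let $z=w_x$, $P=G-wG'$, $k(x,t,w)=\varphi_t+f(\varphi_x+w)$ and $R(x,t,w)=\int_0^wk(x,t,v)G''(v)\,dv$. Then $S'=T_1+T_2+T_3-\lambda^{-1}\int\rho G''D$, where*

$$\begin{aligned}
T_1&=-\int\rho\,\big(kP+wR+\lambda^{-1}R_x\big),\\
T_2&=\varepsilon\int\rho\,\beta(u_x)\big(P+\lambda^{-1}G''\varphi_{xx}\big),\\
T_3&=\delta\int\rho\,\Big(\lambda wPz-\tfrac32wG''z^2-\tfrac1{2\lambda}G'''z^3-\varphi_{xxx}\big(P-\lambda^{-1}G''z\big)\Big).
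\end{aligned}$$

*Here $R_x$ is the partial derivative at fixed $w$.*

*Proof.* We have

$$I\ge\frac\sigma\lambda\int\big|(e^{\lambda W})_x\big|\,dx\ge\frac{2\sigma}\lambda e^{\lambda M}.$$

By (3.2) and the $L^2$ bound, $\int e^{W-M}G(w)\,dx\le C$. These two inequalities give (3.3).

Differentiating $I$ and integrating by parts once gives

$$S'=\int\rho\,W_t\,(P-\lambda^{-1}G''z),\qquad W_t=-k+\varepsilon\beta(u_x)-\delta(z_x+\varphi_{xxx}).$$

Note that $\rho_x=\lambda w\rho$ and $P'=-wG''$. The flux term gives $T_1$ after an integration by parts, since $kG''z=\partial_x[R(x,t,w)]-R_x$. The diffusion term gives $T_2-\lambda^{-1}\int\rho G''D$, since $z=u_x-\varphi_{xx}$. Finally,

$$-\int\rho Pz_x=\int\rho\,(\lambda wPz-wG''z^2),\qquad\frac1\lambda\int\rho G''zz_x=-\frac12\int\rho\,\big(wG''z^2+\lambda^{-1}G'''z^3\big),$$

which gives $T_3$. $\square$

**Proposition 3.3.** *If (B) holds and $\delta=o(\varepsilon^{2/p})$, then $\pm u$ satisfy (C$_1$) and (C$_2$).*

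*Proof.* Set

$$\ell=\varepsilon^{1/p},\qquad\kappa=\delta/\ell^2,\qquad\theta=\max(\kappa,\ell)^{1/2},\qquad\lambda=\theta/\ell.$$

Then $\theta\to0$, $\kappa/\theta\to0$ and $\lambda\to\infty$.

Fix $a\in(0,1)$. Let $G$ be smooth, even and convex, with $G(w)=|w|$ for $|w|\ge a$. Lemma 3.2 applies with $\sigma=1$. We have $0\le P\le G$ and $\int G''=2$, and $P,G'',G'''$ vanish for $|w|\ge a$. Constants may now depend on $a$ and $\varphi$.

For $|w|\le a$ we have $|k-H|\le a\Lambda(\varphi_x)$. Hence, for all $w$,

$$|kP+wR-HG|\le a\Lambda(\varphi_x)(P+wG')=a\Lambda(\varphi_x)G,\qquad|R_x|\le C.$$

No information about $f$ at infinity enters these bounds.

Next, $\int\rho\le1/G(0)$ and $\rho\le\lambda/2$. By (3.1) and Hölder's inequality, for $0\le j\le p+1$,

$$\ell^j\int\rho\,(1+|u_x|+|z|)^j\le C(\ell^{p+1}+\theta E)^{j/(p+1)}.$$

Taking $j=p$ and $j=3$, we obtain

$$|T_2|\le C(\ell^{p+1}+\theta E)^{p/(p+1)},\qquad|T_3|\le C\delta\int\rho\,\big(\lambda^2+\lambda^{-1}|z|^3\big)\le C\frac\kappa\theta(1+E).$$

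Both tend to zero in $L^1(0,T)$. Therefore

$$\Big|S'+\int\rho GH+\frac1\lambda\int\rho G''D\Big|\le a\int\rho G\,\Lambda(\varphi_x)+r(t),\qquad\|r\|_{L^1(0,T)}\to0.\tag{3.4}$$

By (3.3), $S-M\to0$ uniformly, and the probability measure $\rho G\,dx$ gives mass $o(1)$ to the complement of $J$. Dropping the non-negative term containing $D$, and then letting $a\to0$, gives (C$_1$).

For (C$_2$), take $\mu_\varepsilon^\xi=\frac12G''(u-\xi)D\,dx\,dt$. Its integral over $\xi$ is $D\,dx\,dt$. On $J$ we have $H=0$, $w=u-\xi$ and $\rho/\lambda\le\frac12$. Outside $J$ we have $\rho/\lambda\le e^{-\lambda\eta}$. Thus (3.4) gives (C$_2$). The same proof applies to $-u$, and the measures agree because $G''$ is even. $\square$

We shall also use a mollified potential. Let $\zeta_h\ge0$ be a standard mollifier supported in $[-h,h]$, and put

$$V=U*\zeta_h,\qquad v=V_x,\qquad M_h(t)=\max_x(V-\varphi).$$

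Then $|M_h-M|\le Ah^{1/2}$, and the maximum points of $V-\varphi$ lie in $X_\eta(t)$ once $2Ah^{1/2}\le\eta$. The function $M_h$ is absolutely continuous. For almost every $t$, at each maximum point,

$$M_h'=V_t-\varphi_t,\qquad v=\varphi_x,\qquad v_x\le\varphi_{xx}.\tag{3.5}$$

**Proposition 3.4.** *If $\beta(s)=s$, (F$_2$) holds and $\delta=o(\varepsilon^2)$, then $\pm u$ satisfy (C$_1$) and (C$_2$).*

*Proof.* Take $h=\delta^{1/2}$. The oscillation of $u(\cdot,t)$ over distances at most $h$ is bounded by $\omega(t)=(hE(t)/\varepsilon)^{1/2}$, and $\omega\to0$ in $L^2(0,T)$. We have

$$\delta|v_{xx}|\le C\omega,\qquad|f(u)*\zeta_h-f(v)|\le C(1+|v|+\omega)\omega.$$

By (2.3) and (3.5), at a maximum point,

$$M_h'=-H+\varepsilon v_x+r,\qquad|r|\le C(\omega+\omega^2).$$

Since $v_x\le\varphi_{xx}$, this gives (C$_1$). It also gives (C$_2$), with

$$\mu_\varepsilon^\xi(\Omega)=\varepsilon\int_0^T\sum_{x:\ v(x,t)=\xi,\ (x,t)\in\Omega}|v_x(x,t)|\,dt.$$

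Indeed, the area formula gives $\int\sum_{v=\xi}|v_x|\,d\xi=\int v_x^2\,dx\le\int u_x^2\,dx$. The proof for $-u$ is the same. $\square$

For the KdV–Burgers equation we assume that the solutions belong to $C([0,T];H^k)$ for every $k$, as they do for $H^\infty$ data, and that

$$\sup_\varepsilon\int\big((u_0^\varepsilon)^4+\delta^2(u^\varepsilon_{0,xx})^2\big)\,dx<\infty.\tag{3.6}$$

This holds for the mollification at scale $\delta^{1/2}$ of any $u_0\in L^2\cap L^4$. The following estimate needs no relation between $\varepsilon$ and $\delta$.

**Lemma 3.5.** *If $f=u^2/2$, $\beta(s)=s$ and (3.6) holds, then*

$$\sup_t\int(u^4+\delta^2u_{xx}^2)\,dx+\varepsilon\iint u^2u_x^2\,dx\,dt\le C.$$

*Proof.* The functional

$$\mathcal K(u)=\int\big(5u^4-60\delta uu_x^2+36\delta^2u_{xx}^2\big)\,dx$$

is conserved by $u_t+uu_x+\delta u_{xxx}=0$ [16]. Along the heat flow $u_\tau=u_{xx}$, with $Y=uu_x$ and $Y_1=\delta u_{xxx}$,

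$$-\frac{d\mathcal K}{d\tau}=\int\big(60Y^2+120YY_1+72Y_1^2\big)\ge\int\big(4Y^2+6Y_1^2\big)=-\frac d{d\tau}\int\Big(\frac{u^4}3+3\delta^2u_{xx}^2\Big).$$

The inequality holds because $56\cdot66\ge60^2$. Integrating over $0<\tau<\infty$ shows that $\mathcal K(u)\ge\int(u^4/3+3\delta^2u_{xx}^2)$.

Along (1.1), the same computation gives $d\mathcal K/dt\le-4\varepsilon\int u^2u_x^2$. Finally, $\mathcal K(u_0^\varepsilon)\le C$ by (3.6), since $\int uu_x^2=-\frac12\int u^2u_{xx}$. $\square$

**Proposition 3.6.** *Let $\delta=o(\varepsilon^{2/(p+1)})$. Assume either that (B) holds and $f\in C^2$ satisfies $f''\ge c>0$, or that the hypotheses of Lemma 3.5 hold. Then $\pm u$ satisfy (C$_1$).*

*Proof.* For fixed $h$, Jensen's inequality and (3.1) give

$$V_t+f(v)\le\varepsilon\beta(u_x)*\zeta_h-\delta v_{xx}\le C_h\big(\varepsilon Q^{p/(p+1)}+\delta\big).$$

The right side tends to zero in $L^1(0,T)$. Using (3.5), and letting first $\varepsilon\to0$ and then $h\to0$, we obtain (C$_1$) for $u$.

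It remains to treat $-u$. Changing notation, we must prove (C$_1$) when $f''\le-c$. Apply Lemma 3.2 with a large fixed $\lambda$ and

$$G=\lambda^{-1}+w^2/2,\qquad\sigma=\lambda^{-1/2},\qquad P=\lambda^{-1}-w^2/2.$$

Write $k=H+f'(\varphi_x)w-g(w)$, where $g(0)=g'(0)=0$ and $g''\ge c$. A direct computation gives

$$kP+wR=HG+\lambda^{-1}\big(f'(\varphi_x)w-g\big)+B,$$

where

$$B=\frac{w^2g}2-w\int_0^wg(y)\,dy=\frac w2\int_0^wy(w-y)g''(y)\,dy\ge\frac c{12}w^4.$$

Splitting the integral $g(w)=\int_0^w(w-y)g''(y)\,dy$ at $|y|=1$ shows that $0\le g\le Cw^2+2B$. Also

$$R_x=\varphi_{xt}w+\varphi_{xx}\big(f'(\varphi_x)w-g\big).$$

Since $|w|\le\lambda^{1/2}G$ and $w^2\le2G$, we find, for large $\lambda$ and with $C$ independent of $\lambda$,

$$T_1\le-\int\rho GH+C\lambda^{-1/2}-\frac c{24}\int\rho w^4.\tag{3.7}$$

We have $\rho\le C_\lambda$ and $\int\rho(1+w^2)\le C_\lambda$. By (3.1) and Lemma 3.1, for $0\le j\le p+1$ and $i\ge2$,

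$$\int\rho\,(1+|u_x|+|z|)^j\le C_\lambda Q^{j/(p+1)},\qquad\int\rho\,(1+|w|)^i\le C_\lambda Q^{(i-2)/(3p+1)}.$$

Hölder's inequality, with $j=p+1$ and $i=2p+2$, gives $|T_2|\le C_\lambda\varepsilon Q^{3p/(3p+1)}$. This tends to zero in $L^1(0,T)$. Since $G'''=0$ and $3/(3p+1)\le2/(p+1)$,

$$|T_3|\le C_\lambda\delta\int\rho\,\big(1+|w|^5+z^2+|w|z^2\big)\le C_\lambda\delta Q^{2/(p+1)}+C_\lambda\delta\int\rho|w|z^2.$$

The first term on the right tends to zero in $L^1(0,T)$. Under (B), Young's inequality bounds the second by

$$\frac c{24}\int\rho w^4+C_\lambda\delta^{4/3}Q^{8/(3(p+1))}.$$

Here the first term is absorbed by (3.7). The time integral of the other is $O\big((\delta\varepsilon^{-2/(p+1)})^{4/3}\big)=o(1)$. In the KdV–Burgers case, Lemma 3.5 gives directly

$$\delta\iint\rho|w|z^2\le C_\lambda\delta\Big(1+\iint(1+u^2)u_x^2\Big)\le C_\lambda\frac\delta\varepsilon\to0.$$

In both cases,

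$$S'\le-\int\rho GH+C\lambda^{-1/2}+r,$$

where $r\to0$ in $L^1(0,T)$ for fixed $\lambda$. Using (3.3), and letting first $\varepsilon\to0$ and then $\lambda\to\infty$, we obtain (C$_1$). $\square$

## 4. Convergence Results

Let $u^\varepsilon$ be solutions of (1.1) on $[0,T]$ whose data satisfy (1.3), and let $\bar u$ be the entropy solution of (1.2).

**Theorem 4.1.** *Let $f$ be any $C^1$ flux and assume (B). If $\delta=o(\varepsilon^{2/p})$, then $u^\varepsilon\to\bar u$ in $C([0,T];L^2(\mathbb R))$.*

**Theorem 4.2.** *The same conclusion holds if $\beta(s)=s$, $f$ satisfies (F$_2$), and $\delta=o(\varepsilon^2)$.*

**Theorem 4.3.** *Assume (B), and let $f\in C^2$ satisfy $f''\ge c>0$. If $\delta=o(\varepsilon^{2/(p+1)})$, then $u^\varepsilon\to\bar u$ in $L^2_{\rm loc}(\mathbb R\times[0,T])$.*

**Theorem 4.4.** *Let $f=u^2/2$ and $\beta(s)=s$, and let the solutions be smooth with data satisfying (3.6). If $\delta=o(\varepsilon)$, then $u^\varepsilon\to\bar u$ in $L^2_{\rm loc}(\mathbb R\times[0,T])$. Conversely, suppose this convergence holds and $(\bar u^2/2)_t+(\bar u^3/3)_x$ is not zero on $\mathbb R\times(0,T)$, as is the case if $\bar u$ contains a shock. Then $\delta=o(\varepsilon)$.*

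Theorems 4.1 and 4.2 follow at once from Propositions 3.3 and 3.4 and the next result.

**Theorem 4.5.** *If $\pm u^\varepsilon$ satisfy (C$_1$), then $U^\varepsilon$ converges locally uniformly to the viscosity solution $\bar U$ of Lemma 2.1. If they also satisfy (C$_2$), then $u^\varepsilon\to\bar u$ in $C([0,T];L^2(\mathbb R))$.*

*Proof.* **Step 1. Compactness.** Fix $y\in\mathbb R$ and $L\ge1$. Apply (C$_1$) with $J=\mathbb R$ and $\varphi=L(L^{-4}+(x-y)^2)^{1/2}$. By Lemma 3.1,

$$M(t_1)\ge U^\varepsilon(y,t_1)-1/L,\qquad M(t_0)\le U^\varepsilon(y,t_0)+A^2/L.$$

Arguing in the same way for $-u^\varepsilon$, we obtain

$$|U^\varepsilon(y,t_1)-U^\varepsilon(y,t_0)|\le\frac{1+A^2}L+(t_1-t_0)\max_{[-L,L]}|f|+o(1).$$

Together with the Hölder bound in $x$, this shows that a subsequence converges locally uniformly. Its limit $\bar U$ is uniformly continuous on $\mathbb R\times[0,T]$, and $\bar U(x,0)=\int_0^xu_0$.

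**Step 2. Identification.** Suppose that $\bar U-\varphi$ has a local maximum at $(x_1,t_1)$, with $0<t_1<T$, and that $H(x_1,t_1)>0$. Modifying $\varphi$, we may assume that it is a test function and that the maximum is strict and global.

Choose an interval $J\ni x_1$ and $t_0<t_1$ such that $H\ge\gamma>0$ on $J\times[t_0,t_1]$. By (3.2) and local uniform convergence, if $t_1-t_0$ and $\eta$ are small, then $X_\eta(t)\subset J$ for $t\in[t_0,t_1]$ and all small $\varepsilon$. In the limit, (C$_1$) gives

$$\max_x(\bar U-\varphi)(x,t_1)\le\max_x(\bar U-\varphi)(x,t_0)-\gamma(t_1-t_0),$$

a contradiction. Thus $\bar U$ is a subsolution. Applying the argument to $-u^\varepsilon$ shows that it is a supersolution. By uniqueness the whole family converges, and $\bar U_x=\bar u$ by Lemma 2.1.

**Step 3. Decay of one extremum.** Assume now (C$_2$). Fix $a\in(0,1)$ and $\xi>0$, and put

$$Z=\bar U-\xi x+f(\xi)t.$$

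Let $J$ be a bounded open interval. Suppose that, for each $t\in[t_0,t_1]$, the maximum of $Z(\cdot,t)$ over $\bar J$ is strictly larger than both endpoint values. We claim that

$$\max_{\bar J}Z(\cdot,t_1)-\max_{\bar J}Z(\cdot,t_0)\ge-\mu^\xi_\varepsilon(J\times(t_0,t_1))-a\Lambda(\xi)(t_1-t_0)-o(1).\tag{4.1}$$

Take $\varphi=\xi x-f(\xi)t+\psi(x)$, where $\psi\ge0$ vanishes on $\bar J$, and is large and grows linearly with a large slope outside a small neighbourhood of $\bar J$. By continuity of $Z$ and Lemma 3.1, we can arrange that $X_\eta(t)\subset J$ for some $\eta>0$, all $t\in[t_0,t_1]$ and all small $\varepsilon$. Then $M(t)\to\max_{\bar J}Z(\cdot,t)$, and (4.1) follows from (C$_2$). The same statement holds for $-Z$.

**Step 4. Decay of the positive variation.** For $N\ge1$ define

$$\Psi_N(t)=\sup\Big\{\sum_{j=1}^n\big(Z(y_j,t)-Z(x_j,t)\big):\ 0\le n\le N,\ x_1\le y_1\le\dots\le x_n\le y_n\Big\}.$$

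Since $\bar U$ is uniformly continuous, $\Psi_N$ is continuous. Since $Z_x=\bar u-\xi$,

$$\Psi_N(t)\uparrow\int(\bar u(x,t)-\xi)_+\,dx\qquad\text{as }N\to\infty.$$

The supremum is attained. Indeed, an interval with positive contribution has length at most $A^2/\xi^2$, and the contribution of intervals escaping to infinity tends to zero.

Let $t_\varepsilon\to t_*$ in $[0,T]$. We prove that

$$\Psi_N(0)-\Psi_N(t_*)\le\liminf_{\varepsilon\to0}\mu_\varepsilon^\xi(\mathbb R\times(0,t_\varepsilon))+2Na\Lambda(\xi)T.\tag{4.2}$$

We may assume that the lower limit is finite, and pass to a subsequence realizing it. By Helly's theorem, we may also assume that $\mu_\varepsilon^\xi(\mathbb R\times(0,\min(t,t_\varepsilon)))$ converges for every $t$ to a non-decreasing function $F(t)$. Set

$$\Gamma(t)=\Psi_N(t)+F(t)+2Na\Lambda(\xi)t.$$

Fix $t_0<t_*$, and choose a maximizer for $\Psi_N(t_0)$ with the least $n$. If $n=0$, then $\Gamma(t)\ge\Gamma(t_0)$ for all $t>t_0$. Otherwise, at time $t_0$,

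$$Z(x_j)<Z(y_j),\qquad Z(y_j)>Z(x_{j+1}),$$

since if one of these failed we could delete a pair or merge two pairs. Also $Z\to\mp\infty$ as $x\to\pm\infty$.

We can therefore choose consecutive disjoint open intervals $J_1,\dots,J_{2n}$, containing $x_1,y_1,\dots,x_n,y_n$ respectively, such that the maximum of $(-1)^iZ(\cdot,t_0)$ over $\bar J_i$ strictly exceeds its endpoint values. These strict inequalities persist for $t$ near $t_0$. Moreover,

$$\Psi_N(t)\ge\sum_{i=1}^{2n}\max_{\bar J_i}\,(-1)^iZ(\cdot,t),$$

with equality at $t=t_0$. Summing (4.1) over the disjoint intervals gives $\Gamma(t)\ge\Gamma(t_0)$ for all $t>t_0$ close to $t_0$.

Since $\Psi_N$ is continuous and $F$ is non-decreasing, we also have $\Gamma(t)\ge\limsup_{t'\uparrow t}\Gamma(t')$. These two properties imply that $\Gamma$ is non-decreasing on $[0,t_*]$. This proves (4.2).

**Step 5. Strong convergence.** Integrate (4.2) over $1/L<\xi<L$, and add the corresponding inequality for $-u^\varepsilon$, which involves the measures $\mu_\varepsilon^{-\xi}$. By Fatou's lemma and (C$_2$), the resulting right side is at most

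$$\liminf_{\varepsilon\to0}\int_0^{t_\varepsilon}E\,dt+C_{N,L}\,a.$$

Let $a\to0$, and then $N,L\to\infty$. Since $\int_0^\infty(|y|-\xi)_+\,d\xi=y^2/2$, we obtain

$$\tfrac12\|u_0\|_{L^2}^2-\tfrac12\|\bar u(t_*)\|_{L^2}^2\le\liminf_{\varepsilon\to0}\int_0^{t_\varepsilon}E\,dt.$$

By (2.2) and (1.3), this says that $\limsup\|u^\varepsilon(t_\varepsilon)\|_{L^2}\le\|\bar u(t_*)\|_{L^2}$. Steps 1 and 2 give $u^\varepsilon(t_\varepsilon)\rightharpoonup\bar u(t_*)$ in $L^2$, so the convergence is strong. As the sequence $t_\varepsilon\to t_*$ was arbitrary, $\bar u\in C([0,T];L^2)$ and the convergence is uniform in time. $\square$

*Proof of Theorem 4.3 and of the first part of Theorem 4.4.* By Proposition 3.6 and Theorem 4.5, $U^\varepsilon\to\bar U$ locally uniformly. Hence $u^\varepsilon\rightharpoonup\bar u$ in $L^2(\mathbb R\times(0,T))$.

The terms $\varepsilon\beta(u^\varepsilon_x)$ and $\delta u^\varepsilon_{xx}$ tend to zero in distributions. By (2.3) and Lemma 2.1, $f(u^\varepsilon)\to f(\bar u)$ in distributions. Let $0\le\chi\in C_c^\infty(\mathbb R\times(0,T))$. Since $\bar u$ is bounded on the support of $\chi$,

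$$\frac c2\iint\chi\,(u^\varepsilon-\bar u)^2\le\iint\chi\,\big(f(u^\varepsilon)-f(\bar u)-f'(\bar u)(u^\varepsilon-\bar u)\big)\to0.$$

The uniform $L^2$ bound covers the times near $0$ and $T$. $\square$

## 5. Optimality of the Conditions

*Proof of the second part of Theorem 4.4.* Suppose that $u=u^\varepsilon\to\bar u$ in $L^2_{\rm loc}$ and that $\varepsilon\le C\delta$ along a subsequence. By Lemma 3.5, the convergence also holds in $L^3_{\rm loc}$, and

$$\|\delta u_{xx}(t)\|_{L^2}\le C,\qquad\|\delta u_x(t)\|_{L^2}\le C\delta^{1/2}.$$

For $\chi,\psi\in C_c^\infty(\mathbb R\times(0,T))$ with $\chi\ge0$,

$$\delta\iint\chi u_x^2=-\delta\iint(u-\psi)(\chi u_{xx}+\chi_xu_x)+\delta\iint\chi\psi_xu_x.$$

The upper limit of the right side is at most $C_\chi\|\bar u-\psi\|_{L^2(\operatorname{supp}\chi)}$, which can be made arbitrarily small. Thus $\delta u_x^2\to0$ in $L^1_{\rm loc}$, and hence also $\varepsilon u_x^2\to0$. Passing to the limit in

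$$\Big(\frac{u^2}2\Big)_t+\Big(\frac{u^3}3\Big)_x=\varepsilon\Big(\frac{u^2}2\Big)_{xx}-\delta\Big(\frac{u^2}2\Big)_{xxx}+\frac32\delta(u_x^2)_x-\varepsilon u_x^2$$

gives $(\bar u^2/2)_t+(\bar u^3/3)_x=0$, contrary to the hypothesis. $\square$

Finally, we show that Theorems 4.1 and 4.2 fail for $\delta=K\varepsilon^{2/p}$, however small $K$ is. The mechanism is the known one of undercompressive travelling waves [10, 7, 1]. To obtain an example with $L^2$ data, we cut off such a wave and use a one-sided exponential weight, as in Kato [11].

**Theorem 5.1.** *Let $\beta(s)=|s|^{p-1}s$, with $p=1$ or $p\ge2$, and let $\delta=K\varepsilon^{2/p}$ with $K>0$. There are a flux $f\in C_c^2$ and smooth data satisfying (1.3) for which solutions of (1.1) exist and do not converge to $\bar u$, even weakly, on any strip $\mathbb R\times(0,T)$.*

*Proof.* Choose $b>1/K$ and put $q(u)=u(b-u)$. Let $f\in C_c^2$ satisfy

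$$f=-q^p-Kqq'\qquad\text{on }[0,b].$$

Let $\phi$ solve $\phi'=-q(\phi)$, with $\phi(-\infty)=b$ and $\phi(+\infty)=0$. Then $f(\phi)=\beta(\phi')-K\phi''$. With $\ell=\varepsilon^{1/p}$, the function $\phi(x/\ell)$ is therefore a stationary solution of (1.1).

Its limit $b\mathbf 1_{x<0}$ is not an entropy solution near $x=0$. Indeed, Kruzhkov's inequalities for this jump require $f\le0$ on $[0,b]$, whereas $f>0$ just below $b$.

Take $u_0^\varepsilon(x)=\chi(x)\phi(x/\ell)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $x\le-3$ and $\chi=1$ for $x\ge-2$. These data satisfy (1.3), and Lemma 2.2 provides solutions $u^\varepsilon$. Set

$$w(y,\tau)=u^\varepsilon(\ell y,\ell\tau)-\phi(y).$$

With $\Delta f=f(\phi+w)-f(\phi)$ and $\Delta\beta=\beta(\phi'+w_y)-\beta(\phi')$, we have

$$w_\tau+(\Delta f)_y=(\Delta\beta)_y-Kw_{yyy}.$$

Let $\theta=e^y/(1+\eta e^y)$, so that $0<\theta'\le\theta$ and $|\theta'''|\le C\theta$. Then

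$$\frac d{d\tau}\int\theta w^2=2\int(\theta w)_y\Delta f-2\int(\theta w_y+\theta'w)\Delta\beta-3K\int\theta'w_y^2+K\int\theta'''w^2.$$

The flux term is at most $C\int\theta w^2$, by an integration by parts and the boundedness of $f'$, $f''$ and $\phi'$. Distinguishing the cases $|w|\le|w_y|$ and $|w|>|w_y|$, we also have

$$|w|\,|\Delta\beta|\le w_y\Delta\beta+C(w^2+|w|^{p+1}).$$

Hence $\frac d{d\tau}\int\theta w^2\le C\int\theta(w^2+|w|^{p+1})$. For fixed $\varepsilon$ the function $w$ is bounded, so Gronwall's lemma allows us to let $\eta\to0$. Thus $I(\tau)=\int e^yw^2\,dy$ is finite and

$$I(\tau)\le I(0)+C\int_0^\tau\!\!\int e^y\big(w^2+|w|^{p+1}\big),\qquad I(0)\le b^2e^{-2/\ell}.\tag{5.1}$$

Put $L(\tau)=1+2\|w_y(\tau)\|_{L^{p+1}}$. We claim that

$$\int e^y|w|^{p+1}\,dy\le CL^{p-1}I.\tag{5.2}$$

This is clear if $|w|\le L$ everywhere. Otherwise, let $y_0$ be the largest point at which $|w|=L$. We have $|w(y)-w(y_0)|\le\frac L2|y-y_0|^{p/(p+1)}$. Hence $|w|\ge L/2$ on $[y_0,y_0+1]$, which gives $L^2e^{y_0}\le4I$. For $y\le y_0$ we have $|w|\le L(2+y_0-y)$, so this half-line contributes at most $CL^{p+1}e^{y_0}$. For $y\ge y_0$ we have $|w|\le L$. This proves (5.2).

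For $t\le1$, the energy identity (2.2) gives $\int_0^{t/\ell}L^{p+1}d\tau\le C/\ell$. By Hölder's inequality,

$$\int_0^{t/\ell}L^{p-1}d\tau\le Ct^{2/(p+1)}/\ell.$$

By (5.1), (5.2) and Gronwall's lemma, there is $t_*>0$, independent of $\varepsilon$, such that $I(t/\ell)\le b^2e^{-1/\ell}$ for $t\le t_*$. For these times,

$$\int_{x>-1/2}|u^\varepsilon(x,t)-\phi(x/\ell)|^2\,dx\le\ell\,e^{1/(2\ell)}I(t/\ell)\to0.$$

Thus $u^\varepsilon$ converges to the non-entropic jump $b\mathbf 1_{x<0}$ on $\{x>-1/2,\ 0<t<t_*\}$. $\square$
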